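# The structure groups of spheres: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all closed subgroups to which the principal bundles $SO(n+1)\to S^n$, $SU(n+1)\to S^{2n+1}$ and $Sp(n+1)\to S^{4n+3}$ can be reduced. Čadek and Crabb did this for homomorphic images of $SO(k)$, $SU(k)$ and $Sp(k)$. We make no assumption on the group. In particular, no proper connected irreducible subgroup occurs, except for the tangent bundles of $S^6$ and $S^7$. This settles the case left open by Leonard in 1971, and a recent problem of Martínez-Sandoval on adjoint reductions.

## 1. Introduction

Let $G_n$ be $SO(n)$, $SU(n)$ or $Sp(n)$. Call a closed subgroup $G\subset G_n$ **admissible** if the structure group of
$$G_n\to G_{n+1}\to G_{n+1}/G_n$$
can be reduced to $G$. For $G_n=SO(n)$ this means that $S^n$ has a $G$-structure.

Suppose the sphere has dimension at least 3. Then $G$ is admissible if and only if its identity component is. A surjection of compact connected Lie groups is onto on $\pi_i$ for $i\ge2$. So the bundle reduces through a homomorphism $\rho:G\to G_n$, with $G$ a compact Lie group, if and only if $\rho(G)$ is admissible. It therefore suffices to classify the connected admissible subgroups.

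### 1.1. Previous results

Write $v_p$ for the $p$-adic valuation, and $v=v_2$. Put $a_1=b_1=c_1=1$. For $r\ge2$ the Hurwitz–Radon number $a_r$, a power of 2, and the James numbers $b_r,c_r$ are given by
$$
\begin{aligned}
v(a_r)&=\#\{1\le i<r: i\equiv0,1,2,4 \bmod 8\},\\
v_p(b_r)&=\max\big(\{0\}\cup\{i+v_p(i):1\le i\le (r-1)/(p-1)\}\big),\\
v(c_r)&=\max\big(\{2r-1\}\cup\{2i+v(i):1\le i<r\}\big),\qquad v_p(c_r)=v_p(b_{2r})\ \ (p\text{ odd}).
\end{aligned}
$$

The standardly embedded classical subgroups were treated by Adams [1], Atiyah–Todd [6], Adams–Walker [3], Sigrist–Suter [14], Dibag [9] and Önder [13]; see [8, Theorem 2.1]. We take these results as known. In (S1)–(S3), $n$ is odd and $n\ne1,3,7$.

| | Standard subgroup | Admissible if and only if |
|---|---|---|
| (S1) | $SO(k)\subset SO(n)$, $k\ge5$ | $a_{n+1-k}$ divides $n+1$ |
| (S2) | $SU(k)\subset SO(n)$, $k\ge2$ | $n=2m-1$ and $v(m)\ge v(b_{m-k})$ |
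| (S3) | $Sp(k)\subset SO(n)$, $k\ge2$ | $n=4m-1$ and $v(m)\ge v(c_{m-k})$ |
| (S4) | $SU(k)\subset SU(n)$, $k\ge2$ | $b_{n+1-k}$ divides $n+1$ |
| (S5) | $Sp(k)\subset SU(n)$, $k\ge2$ | $n=2m-1$ and $c_{m-k}$ divides $m$ |
| (S6) | $Sp(k)\subset Sp(n)$, $k\ge1$ | $c_{n+1-k}$ divides $n+1$ |

For other subgroups, the best results known to us are the following.

* Leonard [10] proved that for even $n$ the only proper connected admissible subgroups of $SO(n)$ are $SU(3),U(3)\subset SO(6)$. He proved that there are none in $SU(n)$ for even $n$, or in $Sp(n)$ for $n\not\equiv11 \bmod 12$. In the other dimensions he treated the maximal subgroups that are reducible or non-simple. He left the simple irreducible ones open.
* Čadek and Crabb [8] classified the reductions through homomorphisms from $SO(k)$ ($k\ge4$), $SU(k)$ and $Sp(k)$, over spheres of dimension at least 8. They remarked that a dimension count handles the spin and exceptional groups up to finitely many undecided cases.
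* Bor, Hernández-Lamoneda, Jiménez-Desantiago and Montejano [7] considered $n\equiv1\bmod4$. They showed that a proper connected admissible subgroup of $SO(n)$ either lies in a conjugate of $SO(n-1)$ and is transitive on $S^{n-2}$, or lies in the adjoint group of $E_7$, with $n=133$.
* Martínez-Sandoval [11] excluded this $E_7$ case. He showed that $TS^n$, $n>1$, has no reduction through an adjoint representation if $n\not\equiv3\bmod 4$, gave a rank obstruction in general, and posed the classification of adjoint reductions as a problem.

### 1.2. The new result

A subgroup is *of type* (S1), …, (S6) if it is conjugate to the corresponding standard subgroup and the condition in the table holds. We need five further types in $SO(n)$: the conjugates of the images of the following representations. Here $\Sigma_8$ is the real spin representation of $Spin(7)$.

| | $n$ | Group | Nontrivial part of $\mathbb R^n$ |
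|---|---|---|---|
| (E1) | $9,11,15$ | $Spin(7)$ | $\Sigma_8$ |
| (E2) | $15$ | the exceptional group $G_2$ | $\mathbb R^7$ |
| (E3) | $15$ | $Spin(7)$ | $\mathbb R^7\oplus\Sigma_8$ |
| (E4) | $15$ | $SU(4)=Spin(6)$ | $\mathbb C^4\oplus\mathbb R^6$ |
| (E5) | $15$ | $Sp(3)$ | the real form $\mathbb R^{14}$ of $\Lambda^2_0\mathbb C^6$ |

**Theorem 1.** *Let $G$ be a closed connected subgroup of $G_n$.*

**(a)** *Let $G_n=SO(n)$ with $n$ odd, $n\neq1,3,7$. Then $G$ is admissible if and only if it has a normal subgroup of one of the types (S1)–(S3), (E1)–(E5).*

**(b)** *Let $G_n=SU(n)$, $n\ge2$. Then $G$ is admissible if and only if it has a normal subgroup of type (S4) or (S5).*

**(c)** *Let $G_n=Sp(n)$, $n\ge1$. Then $G$ is admissible if and only if it has a normal subgroup of type (S6).*

For $n=1,3,7$ every closed subgroup of $SO(n)$ is admissible, and even $n$ is covered by Leonard's theorem. So the classification is complete in every dimension.

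Types (E4) and (E5) were found in [8]. Type (E3) is the isotropy group of $S^{15}=Spin(9)/Spin(7)$, and (E1) contains a group of type (S2). We have not found (E2) in the literature. The main new assertion is that the list is complete among *all* closed connected subgroups.

**Corollary 2.** *No proper closed connected irreducible subgroup of $G_n$ is admissible, unless $G_n=SO(6)$ or $SO(7)$.*

**Corollary 3.** *Let $G$ be a compact connected Lie group of dimension $n\ge1$. Then $TS^n$ reduces through the adjoint representation of $G$ if and only if $n\in\{1,3,7\}$.*

The method of [8] extends $B\rho$ over a stable classical group. We use instead an $e$-invariant, in the sense of Adams [2], defined on the representation ring of any simply connected simple group. Evaluating it on a spinor representation detects the tangent bundle (Proposition 3.1). This bounds $n$ linearly in terms of the Coxeter number (Proposition 3.3). The arithmetic is of the kind used in [6] and [14]. A short list of small cases remains, of which $F_4$ and $Spin(9)$ need separate arguments.

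## 2. Reduction to simple groups

In Sections 2–5, $n$ is odd and $n\ne1,3,7$. Let $\tau\in\pi_n(BSO(n))$ be the class of $TS^n$. We use two classical facts.

**(F1)** The class $\tau$ has order 2 and generates the kernel of $\pi_n(BSO(n))\to\pi_n(BSO)$. By Bott periodicity, $\pi_n(BSO(n))=\{0,\tau\}$ unless $n\equiv1\bmod8$.

**(F2)** (Adams [1].) Write $n+1=2^{\beta+4\gamma}\cdot\text{odd}$ with $0\le\beta\le3$, and put $g(n)=n+1-2^\beta-8\gamma$. Then $\tau$ comes from $\pi_n(BSO(k))$ if and only if $k\ge g(n)$.

For $n=9,11,13,15,17,19,21,23$ we have $g(n)=8,8,12,7,16,16,20,16$. For $n\ge17$ we have $g(n)\ge16$ and $g(n)>n/2$.

A real representation $U$ of a compact connected group $H$, with $\dim U\le n$, induces a homomorphism
$$U_*:\pi_n(BH)\to\pi_n(BSO(n))$$
after trivial summands are added. Pointwise multiplication of clutching maps induces addition in $\pi_{n-1}(SO(n))$. Hence $(U\oplus U')_*=U_*+U'_*$ whenever $\dim U+\dim U'\le n$. This observation is also used in [8].

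**Lemma 2.1.** *A connected admissible $G\subset SO(n)$ has an admissible simple normal subgroup, with universal cover $H$ say, for which the following holds. There are a class $\alpha\in\pi_n(BH)$ and an irreducible $H$-summand $V\subset\mathbb R^n$ with $V_*\alpha=\tau$.*

*Proof.* The group $G$ is finitely covered by a product of a torus and simply connected simple groups $H_i$. So there are $\alpha_i\in\pi_n(BH_i)$ with
$$\tau=\sum_i\sum_V V_*\alpha_i ,$$
where the inner sum is over a decomposition of $\mathbb R^n$ into irreducible $H_i$-modules. If $n\not\equiv1\bmod 8$, the sum lies in $\mathbb Z/2$. Then one inner sum equals $\tau$, and so does one of its terms.

Let $n\equiv1\bmod8$, so that $g(n)=n-1$. By (F2), some summand $V$, say for $H_1$, has dimension at least $n-1$. Any other factor $H_i$ commutes with $H_1$. It therefore preserves $V$ and acts on it, nontrivially, by units of the division algebra $\operatorname{End}_{H_1}(V)$.

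This forces $H_i=Sp(1)$, with $V$ restricting to $(n-1)/4$ copies of $\mathbb H$. Each copy contributes the same class. That class comes from a complex bundle on an odd-dimensional sphere, so it is stably trivial and lies in $\{0,\tau\}$. Since $(n-1)/4$ is even, $H_i$ contributes zero. Thus $V_*\alpha_1=\tau$, and the complement of $V$ is a trivial module. ∎

## 3. An obstruction in K-theory

In this section $n=2m-1\ge9$, and $H$ is compact, simple and simply connected. The *degrees* of $H$ are the degrees of the basic polynomial invariants of its Weyl group. Let $2\ell$ be the largest **even** degree. This is the Coxeter number, except for $SU(k)$ with $k$ odd.

### 3.1. The e-invariant

Let $I$ be the augmentation ideal of the complex representation ring $R(H)$, and put $Q=I/I^2$. For $y\in R(H)$, let $[y]\in Q$ be the class of $y-\dim y$. Since $R(H)$ is a polynomial ring, $Q$ is free abelian.

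The Chern character identifies the completion of $R(H)\otimes\mathbb Q$ at $I$ with the ring of Weyl-invariant rational power series on a Cartan subalgebra (see [5]). So $Q\otimes\mathbb Q$ is the space of indecomposables of that ring. It is graded, and is nonzero only in the degrees of $H$.

The Adams operation $\psi^k$ acts by $k^d$ in degree $d$. By Newton's formula, for $y\in I$ and $k\ge1$ the degree $d$ components satisfy
$$[\lambda^ky]_d=(-1)^{k-1}k^{d-1}[y]_d. \tag{1}$$

Fix $\alpha\in\pi_n(BH)=\pi_{n-1}(H)$. This group is finite because $n-1$ is even. Choose $N\ge1$ with $N\alpha=0$, and choose an extension of $\alpha$,
$$f:Y=S^n\cup_N e^{2m}\to BH .$$
These choices stay fixed. Let $q:Y\to S^{2m}$ collapse $S^n$. We identify $\widetilde K(S^{2m})$ with $\mathbb Z$ by the Chern character. Then $q^*$ identifies $\widetilde K(Y)$ with $\mathbb Z/N$. Define
$$e:R(H)\to\mathbb Q/\mathbb Z,\qquad e(y)=\tfrac1N f^*(y-\dim y).$$
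For a real representation $U$, put $e(U)=e(U\otimes\mathbb C)$.

Products vanish in $\widetilde K(Y)$, so $e$ factors through $Q$. On $\widetilde K(S^{2m})$ the operation $\lambda^k$ is multiplication by $(-1)^{k-1}k^{m-1}$. Hence
$$e(\lambda^ky)=(-1)^{k-1}k^{m-1}e(y)\qquad(y\in I,\ k\ge1). \tag{2}$$
For complex representations $E,E'$ of dimensions $d,d'$ it follows that
$$
\begin{gathered}
e(E\otimes E')=d'e(E)+d\,e(E'),\\
e(\Lambda^2E)=(d-2^{m-1})e(E),\qquad e(S^2E)=(d+2^{m-1})e(E).
\end{gathered}\tag{3}
$$

### 3.2. Detecting the tangent bundle

Put $u=u(x)=\exp(x)+\exp(-x)-2$. The classical series for $\operatorname{arcsinh}^2$ gives $x^2=uF(u)$, where
$$F(u)=\sum_{k\ge1}\frac{2(-1)^{k-1}}{k^2\binom{2k}{k}}u^{k-1}=1-\frac u{12}+\frac{u^2}{90}-\cdots .$$
When $m=2t$, define rational numbers $B_i$ by $F(u)^{-t}=\sum_{i\ge0}B_iu^i$.

**Proposition 3.1.** *Assume $m\ge2\ell+2$. Let $U$ be a real representation of $H$ with $\dim U\le n$ and $U_*\alpha=\varepsilon\tau$, where $\varepsilon\in\{0,1\}$.*

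1. *If $m$ is odd, then $\varepsilon=0$.*
2. *If $m=2t$, there is an integer $z\equiv2\varepsilon\bmod4$ such that*
$$e(U)=\frac z{(m-1)!}\quad\text{in }\mathbb Q/\mathbb Z,\qquad zB_i\in\mathbb Z\quad\text{for }0\le i<t-\ell .$$

*Proof.* We may assume $\dim U=n$. Lift $U$ to $H\to Spin(2m-1)\subset Spin(2m)$. Let $\Delta\in R(H)$ be the pullback of the spin representation of $Spin(2m-1)$. It is also the pullback of either half-spin representation $\Delta^\pm$ of $Spin(2m)$. We compute $e(\Delta)$ in two ways.

*Step 1: a relation in $Q$.* Let $\pm x_1,\dots,\pm x_m$ be the weights of the vector representation of $SO(2m)$. Let $\Pi^j\in R(SO(2m))$ be the $j$-th elementary symmetric function of $u(x_1),\dots,u(x_m)$. These are the K-theory Pontryagin classes of [4]. We use the same symbols for their pullbacks to $H$.

For $j\ge1$, Newton's formula gives
$$\operatorname{ch}\Pi^j\equiv\frac{(-1)^{j-1}}j\sum_iu(x_i)^j\quad\text{modulo decomposables}. \tag{4}$$
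The right side has only terms of even degree at least $2j$. Since $Q$ is torsion free,
$$[\Pi^j]=0\quad\text{in }Q\qquad\text{for }j>\ell. \tag{5}$$

We have $(\exp(x/2)+\exp(-x/2))^2=4+u(x)$. Therefore, in $R(Spin(2m))$ and $R(H)$ respectively,
$$(\Delta^++\Delta^-)^2=\sum_{j=0}^m4^{m-j}\Pi^j,\qquad \Delta^2=\sum_{j=0}^{m-1}4^{m-1-j}\Pi^j. \tag{6}$$
Also $[\Delta^2]=2^m[\Delta]$. Using (5), the hypothesis $2\ell\le m-2$, and torsion-freeness again, we obtain the integral relation
$$[\Delta]=\sum_{1\le j\le(m-2)/2}2^{m-2-2j}[\Pi^j]. \tag{7}$$

*Step 2: a bundle on $S^{2m}$.* Let $\xi$ be the rank $n$ bundle on $Y$ defined by $f$ and $U$. The restriction of $\xi\oplus\mathbb R$ to $S^n$ is trivial. A choice of trivialization gives an oriented rank $2m$ bundle $\zeta$ on $S^{2m}$ with $q^*\zeta\cong\xi\oplus\mathbb R$. The spin structures correspond, because $Y$ is simply connected.

In this trivialization the section $(0,1)$ of $\xi\oplus\mathbb R$ is a map $s:S^n\to S^n$, of degree $\delta$ say. Its orthogonal complement is $\xi|_{S^n}\cong s^*TS^n$. Thus $\delta\equiv\varepsilon\bmod2$.

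The section is nowhere zero on $Y$. On the boundary of the top cell it has degree $N\delta$ in the chosen trivialization. Hence the Euler number of $\zeta$ is $\pm N\delta$.

*Step 3: comparison.* Let $p_j$ and $D^\pm$ be the integers representing the reduced classes of $\Pi^j(\zeta)$ and $\Delta^\pm(\zeta)$ in $\widetilde K(S^{2m})$. The leading term of $\operatorname{ch}(\Delta^+-\Delta^-)$ is the Euler class, up to sign. So $D^+-D^-=\pm N\delta$. The first identity in (6) gives
$$2^{m+1}(D^++D^-)=\sum_{j\ge1}4^{m-j}p_j.$$
Consequently
$$\frac{D^+}N=\pm\frac\delta2+\sum_{j\ge1}2^{m-2-2j}\frac{p_j}N\qquad\text{in }\mathbb Q.$$
Modulo $\mathbb Z$ we have $e(\Delta)=D^+/N$ and $e(\Pi^j)=p_j/N$. Apply $e$ to (7) and subtract. This gives
$$\frac\varepsilon2+\sum_{j>(m-2)/2}2^{m-2-2j}\frac{p_j}N\in\mathbb Z. \tag{8}$$

If $m$ is odd, then every $p_j$ vanishes by (4), and (8) gives $\varepsilon=0$.

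Let $m=2t$. By (4), $p_j=0$ for $j>t$. For $1\le j\le t$, apply Lagrange inversion to $x^2=uF(u)$. It shows that the coefficient of $x^{2t}$ in $u(x)^j$ is $(j/t)B_{t-j}$. For $j=1$ this coefficient is also $2/m!$. So (4) yields
$$p_j=(-1)^{j-1}(m-1)!\,B_{t-j}\,p_1 .$$
Put $z=(m-1)!\,p_1/N$, so that $p_j/N=\pm zB_{t-j}$.

Now (8) reads $\varepsilon/2\pm z/4\in\mathbb Z$. Thus $z$ is an integer congruent to $2\varepsilon$ modulo 4. Since $\Pi^1=U\otimes\mathbb C-n$ in $R(H)$, we have $e(U)=z/(m-1)!$. Finally, (5) gives $zB_{t-j}\in\mathbb Z$ for $\ell<j\le t$. ∎

**Corollary 3.2.** *Let $m\ge2\ell+2$ be even. Let $U,V$ be real representations of dimension at most $n$, with $e(V)=k\,e(U)$ for an integer $k$. Then $V_*\alpha=k\,U_*\alpha$.*

*Proof.* By (F1), Proposition 3.1 applies to both representations. The two integers satisfy $z_V\equiv kz_U\bmod(m-1)!$, and $4$ divides $(m-1)!$. ∎

### 3.3. Bounding the dimension

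**Proposition 3.3.** *Suppose $U_*\alpha=\tau$ for some real representation $U$ of $H$ with $\dim U\le n$. If $n\equiv1\bmod4$, then $n\le4\ell+1$. If $n=4t-1$, then*
$$2i+v(i)\le v(t)+1\qquad\text{for }1\le i<t-\ell. \tag{9}$$
*In either case $\ell\ge2$, and*
$$n\le15\ \text{ if }\ell\le3,\qquad n<6\ell\ \text{ if }\ell\ge4,\qquad n\le31\ \text{ if }\ell=6. \tag{10}$$

*Proof.* The first assertion is Proposition 3.1(1). As $n\ge9$, it implies $\ell\ge2$ and (10) when $n\equiv1\bmod4$.

Let $n=4t-1$. To prove (9) we may assume $t\ge\ell+2$. Proposition 3.1(2) gives $v(z)=1$, and hence
$$v(B_i)\ge-1\qquad\text{for }0\le i<t-\ell. \tag{11}$$

We compute these valuations. We have $F(4w)=1-\frac13w+\frac8{45}w^2-\cdots$. The valuation of $\binom{2k}k$ is the number of ones in the binary expansion of $k$, so $v\big(k\binom{2k}k\big)\le1+\log_2k$. For $k\ge4$, the coefficient of $w^{k-1}$ in $F(4w)$ therefore has valuation at least $2k-2-2\log_2k\ge2$.

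Thus $F(4w)\equiv1+w\bmod 4$ in $\mathbb Z_{(2)}[[w]]$. Raising to the power $-t$ gives
$$4^iB_i\equiv\binom{-t}i\pmod{2^{v(t)+2}}.$$
For $1\le i\le2^{v(t)}$, the number $\binom{-t}i=\pm\frac ti\prod_{j=1}^{i-1}\frac{t+j}j$ has valuation $v(t)-v(i)$. Hence
$$v(B_i)=v(t)-v(i)-2i\qquad\text{for }1\le i\le2^{v(t)}.$$
At $i=2^{v(t)}$ this is at most $-2$. So (11) forces $t-\ell\le2^{v(t)}$, and then (11) gives (9).

It remains to deduce (10). Suppose $t\ge\ell+3$. Taking $i=2$ in (9) shows that $16$ divides $t$. Taking $i=t-\ell-1$ gives $t-\ell\le(v(t)+3)/2\le t/4$. So $\ell\ge12$ and $n<4t\le16\ell/3<6\ell$.

Otherwise $t\le\ell+2$. By (9) with $i=1$, equality requires $\ell$ to be even. So $n\le4\ell+3$ for odd $\ell$, and $n\le4\ell+7$ for even $\ell$. This gives $\ell\ge2$ and (10). ∎

## 4. The small cases

**Lemma 4.1.** *The groups (E1)–(E5) are admissible.*

*Proof.* (E1). The representation $\Sigma_8$ restricts to $\mathbb C^4$ on $Spin(6)=SU(4)$. This subgroup is admissible for $n=9,11,15$ by (S2).

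For the other cases $n=15$, and $\pi_{15}(BSO(15))=\mathbb Z/2$.

(E3). This is the isotropy representation of $S^{15}=Spin(9)/Spin(7)$.

(E2). Consider the homomorphisms
$$(\mathbb R^7)_*,\ (\Sigma_8)_*:\pi_{14}(Spin(7))\to\mathbb Z/2 .$$
The first is nonzero by (F2), and the second by (E1). They are distinct by (E3). They agree on the image of $\pi_{14}(G_2)$, because $\Sigma_8$ restricts to $\mathbb R^7\oplus\mathbb R$ on $G_2$.

If they vanished on that image, both would factor through the quotient by it. This quotient embeds in $\pi_{14}(Spin(7)/G_2)=\pi_{14}(S^7)=\mathbb Z/120$, so it is cyclic. But a cyclic group has at most one nonzero homomorphism to $\mathbb Z/2$. Hence $(\mathbb R^7)_*$ is nonzero on $\pi_{14}(G_2)$.

(E4). As in [8], $(\mathbb C^4)_*\ne0$ by (S2), while $(\mathbb R^6)_*=0$ by (F2).

(E5). Here $\ell=3$ and $m=8$. Let $E=\mathbb C^6$ and $U=\mathbb H^3$, so that $e(U)=2e(E)$. Since $S^{15}=Sp(4)/Sp(3)$, there is an $\alpha$ with $U_*\alpha=\tau$. By (3),
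$$e(\mathbb R^{14})=(6-2^7)e(E)=-61\,e(U).$$
Corollary 3.2 gives $(\mathbb R^{14})_*\alpha=\tau$. ∎

**Lemma 4.2.** *We have $V_*=0$ for the following irreducible real representations:*

* *$SU(4)$, $\dim V=15$, $n=15$;*
* *$G_2$, $\dim V=14$, $n=15$;*
* *$Sp(2)$, $\dim V=10$, $n=11$ or $15$;*
* *$Sp(2)$, $\dim V=14$, $n=15$.*

*Proof.* In each case $m$ is even and $m\ge2\ell+2$. By Corollary 3.2 it suffices to write $e(V)$ as an even multiple of $e(U)$, where $\dim U\le n$. We use (3).

For $SU(4)$, let $E=\mathbb C^4$, with underlying real representation $U$. Then $V\otimes\mathbb C=E\otimes\bar E-1$, so $e(V)=4e(U)$.

For $G_2$, let $U=\mathbb R^7$. Then $V=\Lambda^2U-U$, so $e(V)=(6-2^7)e(U)$.

For $Sp(2)$, let $E=\mathbb C^4$ and $U=\mathbb H^2$, so that $e(U)=2e(E)$. The complexified representations of dimensions 10, 5 and 14 are $V_{10}=S^2E$, $V_5=\Lambda^2E-1$ and $V_{14}=S^2V_5-1$. Thus
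$$e(V_{10})=(2+2^{m-2})e(U),\qquad e(V_{14})=(5+2^{m-1})(2-2^{m-2})e(U).$$
Both multiples are even. ∎

**Lemma 4.3.** *Let $V$ be the 26-dimensional representation of $F_4$, and let $n=27$ or $31$. Then $V_*\alpha\ne\tau$ for all $\alpha$.*

*Proof.* The degrees of $F_4$ are $2,6,8,12$. Put
$$\varphi(d)=7866-5694\cdot2^{d-1}+1431\cdot3^{d-1}-209\cdot4^{d-1}+13\cdot5^{d-1}.$$
Direct evaluation gives
$$\varphi(2)=\varphi(6)=\varphi(8)=\varphi(12)=0,$$
$$\varphi(14)=2^6\cdot63722295,\qquad\varphi(16)=2^8\cdot752590575 .$$
Let $y=V\otimes\mathbb C-26$. By (1), the element
$$7866\,y+5694\,\lambda^2y+1431\,\lambda^3y+209\,\lambda^4y+13\,\lambda^5y$$
vanishes in $Q\otimes\mathbb Q$, hence in $Q$. By (2), $\varphi(m)e(V)=0$.

Here $m=14$ or $16$, so $m\ge2\ell+2$. If $V_*\alpha=\tau$, Proposition 3.1 gives $e(V)=z/(m-1)!$ with $v(z)=1$. Then $v(\varphi(m))+1\ge v((m-1)!)$. For $m=14$ this says $7\ge10$, and for $m=16$ it says $9\ge11$. Both are false. ∎

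The last case uses known homotopy groups. We need $\pi_{13}(G_2)=0$, from Mimura [12]. We also need the following results of Toda [16, Proposition 5.15, Theorems 7.1, 7.3, 10.3 and (7.19)]. The 2-primary part of $\pi_{14}(S^7)$ is $\mathbb Z/8$, generated by $\sigma'$, and its composites with the three suspended Hopf maps are nonzero:
$$\sigma'\eta_{14}\ne0,\qquad\sigma'\nu_{14}\ne0,\qquad\sigma'\sigma_{14}\ne0. \tag{12}$$

**Lemma 4.4.** *Let $V$ be the 16-dimensional spin representation of $Spin(9)$, and let $n=17$, $19$ or $23$. Then $V_*\alpha\ne\tau$ for all $\alpha$.*

*Proof.* Suppose that $TS^n\cong\xi\oplus\mathbb R^{n-16}$, where $\xi$ is associated by $V$ with $\alpha\in\pi_{n-1}(Spin(9))$. Let $\mu\in\pi_{n-1}(S^{15})$ be the image of $\alpha$ under the orbit map $Spin(9)\to S^{15}$. The sphere bundle of $\xi$ has a cell structure
$$S(\xi)\simeq S^{15}\cup_\mu e^n\cup e^{n+15}.$$

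*Step 1: $\mu$ generates the 2-primary part of $\pi_{n-1}(S^{15})$.* A point of $S^n$, the values there of the $n-16$ vector fields, and a unit vector of $\xi$ form an orthonormal frame in $\mathbb R^{n+1}$. This defines a map over $S^n$,
$$S(\xi)\to W=SO(n+1)/SO(15).$$
On a fibre it is the inclusion of the bottom sphere $S^{15}$.

For $15\le i\le n$, the group $H^i(W;\mathbb Z/2)$ has a single generator $y_i$. The class $y_n$ is pulled back from $S^n$. By [15, Chapter IV],
$$Sq^{n-16}y_{15}=\binom{15}{n-16}y_n=y_n.$$
Pulling back to $S(\xi)$, we see that $Sq^{n-16}$ detects $\mu$. So the 2-primary component of $\mu$ is an odd multiple of $\eta_{15}$, $\nu_{15}$ or $\sigma_{15}$, respectively.

*Step 2: such a class does not lift to $Spin(9)$.* Consider the fibration
$$S^7=Spin(7)/G_2\to Spin(9)/G_2\to S^{15},$$
with boundary map $\partial$. Let $\theta\in\pi_{14}(Spin(7))$ be the clutching class of $Spin(9)\to S^{15}$. Then $\partial\iota_{15}$ is the image of $\theta$ in $\pi_{14}(S^7)$.

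The homomorphism $(\mathbb R^7\oplus\Sigma_8)_*:\pi_{14}(Spin(7))\to\mathbb Z/2$ sends $\theta$ to the class of $TS^{15}$, which is nonzero. It vanishes on the image of $\pi_{14}(G_2)$, where its two summands agree. Since $\pi_{13}(G_2)=0$, it factors through $\pi_{14}(S^7)$. Thus $\partial\iota_{15}$ is not divisible by 2, and its 2-primary component is an odd multiple of $\sigma'$.

For $\gamma\in\pi_{n-2}(S^{14})$ we have $\partial(\Sigma\gamma)=\partial\iota_{15}\circ\gamma$. The classes $\eta_{14},\nu_{14},\sigma_{14}$ are suspensions, so precomposition with them is additive. Step 1 and (12) now give $\partial\mu\ne0$. But $\mu$ lifts to $Spin(9)$, hence to $Spin(9)/G_2$. This is a contradiction. ∎

## 5. Proof of Theorem 1(a)

A group containing an admissible subgroup is admissible. So sufficiency follows from (S1)–(S3) and Lemma 4.1.

For necessity, take $H,\alpha,V$ as in Lemma 2.1. We show that the image of $H$ in $SO(n)$ is of one of the listed types.

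### The case n = 5

The simple subgroups of $SO(5)$ are $SO(5)$ and the images of $SU(2)$ under $\mathbb C^2$, $\mathbb R^3$ and the irreducible $\mathbb R^5$. The first two are of types (S1) and (S2).

The last two homomorphisms $S^3\to SO(5)$ represent $2$ and $10$ times a generator of $\pi_3(SO(5))$; these are their Dynkin indices. Up to homotopy they therefore factor through self-maps of $S^3$ of even degree. Such maps induce zero on $\pi_4(S^3)=\mathbb Z/2$. So these two subgroups are not admissible.

### The summand V for n ≥ 9

Call the following real representations *standard*: $\mathbb C^k$ for $SU(k)$, $\mathbb H^k$ for $Sp(k)$, and $\mathbb R^k$ for $Spin(k)$ with $k\ge7$. For $Spin(8)$ we include all three 8-dimensional irreducible representations, since each has image $SO(8)$.

Proposition 3.3 excludes $SU(2)$ and $SU(3)$, which have $\ell=1$. For the other groups, the table gives the real dimensions of the nontrivial irreducible real representations. These values are well known consequences of Weyl's dimension formula; for the classical groups see [8, Section 5].

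| $H$ | $\ell$ | Standard | All others |
|---|---|---|---|
| $SU(4)$ | 2 | 8 | $6$, $15$, or $>15$ |
| $Sp(2)$ | 2 | 8 | $5$, $10$, $14$, or $>15$ |
| $Sp(3)$ | 3 | 12 | $14$ or $\ge21$ |
| $G_2$ | 3 | none | $7$, $14$, or $\ge27$ |
| $Spin(7)$ | 3 | 7 | $8$ or $\ge21$ |
| $Spin(8)$ | 3 | 8 | $\ge28$ |
| $Spin(9)$ | 4 | 9 | $16$ or $\ge36$ |
| $Spin(10)$ | 4 | 10 | $\ge32$ |
| $F_4$ | 6 | none | $26$ or $\ge52$ |
| $SU(k)$, $k\ge5$ | $\lfloor k/2\rfloor$ | $2k$ | $\ge k(k-1)$ |
| $Sp(k)$, $k\ge4$ | $k$ | $4k$ | $\ge2k^2-k-1$ |
| $Spin(k)$, $k\ge11$ | $\lfloor(k-1)/2\rfloor$ | $k$ | $\ge\min(k(k-1)/2,\,2^\ell)$ |
| $E_6,E_7,E_8$ | $6,9,15$ | none | $\ge54$, $\ge112$, $\ge248$ |

By (F2) and (10),
$$7\le g(n)\le\dim V\le n<\max(16,6\ell),$$
and $n\le31$ for $F_4$. Every entry given by an inequality in the last column is at least $\max(16,6\ell)$. So if $V$ is not standard, only the following possibilities remain.

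| $H$ | $\dim V$ | $n$ | Outcome |
|---|---|---|---|
| $SU(4)$ | 15 | 15 | excluded by Lemma 4.2 |
| $Sp(2)$ | 10 | 11, 15 | excluded by Lemma 4.2 |
| $Sp(2)$, $G_2$ | 14 | 15 | excluded by Lemma 4.2 |
| $F_4$ | 26 | 27, 31 | excluded by Lemma 4.3 |
| $Spin(9)$ | 16 | 17, 19, 23 | excluded by Lemma 4.4 |
| $Spin(7)$ | 8 | 9, 11, 15 | (E1) |
| $G_2$ | 7 | 15 | (E2) |
| $Sp(3)$ | 14 | 15 | (E5) |

If $V$ is standard, then $V_*\alpha=\tau$ implies the corresponding condition (S1), (S2) or (S3).

### The complement of V

Write $\mathbb R^n=V\oplus V'$ as an $H$-module. If $V'$ is trivial, we are done.

For $n=9,11,13$ we have $\dim V'\le3$. Since $H\ne SU(2)$, the module $V'$ is trivial.

For $n\ge17$, the module $V$ is standard of dimension at least 16. By the first table, $H$ has no smaller nontrivial real representation. As $\dim V>n/2$, the module $V'$ is again trivial.

Let $n=15$. The standard representation of $Sp(2)$ cannot be $V$, by (S3). The first table then shows that $V'$ can be nontrivial only when the nontrivial part of $\mathbb R^{15}$ is one of the following:

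* $\mathbb R^7\oplus\mathbb R^7$, for $G_2$ or $Spin(7)$;
* $\mathbb R^7\oplus\Sigma_8$, for $Spin(7)$;
* $\mathbb C^4\oplus\mathbb R^6$, for $SU(4)$.

The first induces $2(\mathbb R^7)_*=0$, contrary to the admissibility of the image of $H$. The other two are (E3) and (E4). ∎

## 6. The unitary and symplectic cases

Sufficiency in Theorem 1(b) and (c) follows from (S4)–(S6). We prove necessity.

### Low dimensions

For $SU(2)$ and $Sp(1)$, the bundles over $S^5$ and $S^7$ are nontrivial. A proper connected subgroup is a torus, so it is not admissible.

For $SU(3)$, the clutching class generates $\pi_6(SU(3))=\mathbb Z/6$. The semisimple part of an admissible connected group is admissible, and is conjugate to $SU(3)$, the standard $SU(2)$, or $SO(3)$. The first two are of type (S4).

The map $S^3\to SO(3)\subset SU(3)$ has Dynkin index 4. Up to homotopy it factors through a degree 4 self-map of the group $S^3$, which multiplies homotopy classes by 4. Its image in $\pi_6(SU(3))$ therefore contains no generator. So $SO(3)$ is not admissible.

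### Theorem 1(b) for n ≥ 4

An admissible $G\subset SU(n)$ is also admissible in $SO(2n+1)$. Let $K\subset G$ be a normal subgroup given by part (a).

The nontrivial part $E$ of the $K$-module $\mathbb C^n$ has an invariant complex structure. So each irreducible summand of real type occurs in $E$ with even multiplicity. This rules out (S1) and (E1)–(E5). Hence $K$ is conjugate in $SU(n)$ to a standard $SU(k)$ or $Sp(k)$, and it satisfies (S2) or (S3) on $S^{2n+1}$. It remains to show that $K$ is admissible in $SU(n)$.

Put $j=n-\dim_{\mathbb C}E$. We claim that $j\le k$.

* In case (S2), $m=n+1\ge5$ and $v(m)\ge v(b_{j+1})\ge j$. So $m\ge\max(5,2^j)\ge2j+1$, and $k=m-j-1\ge j$.
* In case (S3), $n=2m-1$ and $j=2(m-k)-1$. Either $j=1$, or $v(m)\ge v(c_{m-k})\ge j$. In the latter case $k\ge2^j-(j+1)/2\ge j$. Thus (S3) always implies
$$2(m-k)-1\le k. \tag{13}$$

The other simple factors of $G$ commute with $K$. By Schur's lemma they act trivially on $E$, so they lie in $SU(E^\perp)\cong SU(j)$.

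The group $A=\pi_{2n}(SU(n))$ is cyclic and generated by the clutching class, because $\pi_{2n}(SU(n+1))=0$. Let $A_K$ and $A'$ be the images in $A$ of $\pi_{2n}(K)$ and $\pi_{2n}(SU(j))$. Since $G$ is admissible,
$$A=A_K+A'.$$

If $K=SU(k)$, then $SU(j)$ is conjugate into $K$. So $A'\subset A_K$ and $A_K=A$.

If $K=Sp(k)$, then $n$ is odd. Complex conjugation has degree $(-1)^{n+1}=1$ on $S^{2n+1}$, so it acts trivially on $A$. The composite
$$SU(j)\subset Sp(j)\subset Sp(k)\subset SU(n)$$
is the sum of the standard representation, its conjugate, and a trivial representation. Hence $2A'\subset A_K$, and so $2A\subset A_K$.

Since $A$ is cyclic, $A_K$ is $A$ or $2A$. The subgroup $2A$ maps to zero in $\pi_{2n}(SO(2n+1))$ by (F1). The subgroup $A_K$ does not, because $K$ is admissible in $SO(2n+1)$. So $A_K=A$.

In both cases $K$ is admissible in $SU(n)$, and is therefore of type (S4) or (S5). ∎

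### Theorem 1(c) for n ≥ 2

An admissible $G\subset Sp(n)$ is admissible in $SO(4n+3)$. Let $K$ be a normal subgroup given by part (a).

In the real representation underlying a quaternionic module, irreducible summands of real or complex type have even multiplicity. Also, (S2) with $k=2$ does not occur on spheres of dimension at least 9. So $K$ is of type (S3), with $m=n+1$, and it is conjugate in $Sp(n)$ to a standard $Sp(k)$.

The other simple factors of $G$ centralize $K$, so they lie in the complementary $Sp(n-k)$. By (13), $n-k\le k$, so this subgroup is conjugate into $K$. Therefore $K$ and $G$ have the same image in $\pi_{4n+2}(Sp(n))$. Thus $K$ is admissible, and is of type (S6). ∎

## 7. Proofs of the corollaries

*Proof of Corollary 2.* For $SO(n)$ with $n$ even, this is Leonard's theorem. For $n=1,3$, the group $SO(n)$ has no proper connected irreducible subgroup.

In the remaining cases, let $G\ne G_n$ be connected and admissible, and let $K$ be the normal subgroup from Theorem 1. Unless $K$ is of type (E3), its fixed subspace is nonzero, proper and $G$-invariant. In type (E3), the summands of dimensions 7 and 8 are $G$-invariant. So $G$ is reducible. ∎

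*Proof of Corollary 3.* The spheres $S^1,S^3,S^7$ are parallelizable, so the reduction exists there. Even $n$ is excluded by [11].

For other $n$, apply Theorem 1(a) to $\operatorname{Ad}(G)$. A simple normal subgroup $K$ of this group acts by its own adjoint representation plus a trivial one. So the nontrivial part has dimension $\dim K$. This holds for none of the types (S1)–(S3), (E1)–(E5). ∎
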